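\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Collet--Eckmann maps in the unicritical family\\ without parameter exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aspenberg, Bylund and Cui that the connectedness locus of the family $z^d+c$ has Lebesgue density zero at each Collet--Eckmann parameter. The proof uses no parameter exclusion, and it shows that the density decays like a power of the radius.
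\end{abstract}

\section{Introduction}

Fix an integer $d\geq 2$ and put
\[
f_c(z)=z^d+c,\qquad c\in\C .
\]
The parameters for which the orbit of the critical point $0$ is bounded form a compact set $\MM_d$, the \emph{Mandelbrot set} of degree $d$. The parameter $c$, or the map $f_c$, is \emph{Collet--Eckmann} if, for some $C_0>0$ and $\gamma_0>0$,
\begin{equation}\label{ce}
|Df_c^n(c)|\geq C_0e^{\gamma_0 n}\qquad (n\geq 1).
\end{equation}
Such parameters are abundant. M.~Benedicks and L.~Carleson~\cite{BC1,BC2} showed that they have positive length in the real quadratic family. By work of J.~Graczyk and G.~\'Swi\c{a}tek~\cite{GSw1} and of S.~Smirnov~\cite{Sm}, they have full harmonic measure in $\partial\MM_d$.

We are interested in how much area $\MM_d$ occupies near such a parameter. J.~Rivera-Letelier~\cite{RL} showed that its density is zero when the critical point is non-recurrent. Graczyk and \'Swi\c{a}tek~\cite{GSw2,GSw3} reached this conclusion at almost every parameter for harmonic measure, and M.~Aspenberg, M.~Bylund and W.~Cui~\cite{ABC1} reached it under a slow recurrence hypothesis. A.~Avila, M.~Lyubich and W.~Shen~\cite{ALS} proved, under much weaker assumptions, that the density cannot be one. Finally, Aspenberg, Bylund and Cui removed all conditions on the recurrence.

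\begin{Thm}[\cite{ABC2}]\label{main}
Every Collet--Eckmann parameter is a Lebesgue density point of $\C\setminus\MM_d$.
\end{Thm}

Their proof extends the Benedicks--Carleson construction. It involves partitions of a parameter square, bound and free periods, a procedure called promotion that deals with deep returns, and a large deviation argument. The proof below needs none of these, and it gives a rate. We write $m$ for area.

\begin{Thm}\label{rate}
For every Collet--Eckmann parameter $c_0$ there are $C>0$ and $\eta>0$ such that, for all sufficiently small $r>0$,
\[
m\bigl(\MM_d\cap \overline D(c_0,r)\bigr)\leq Cr^{2+\eta}.
\]
\end{Thm}

Theorem~\ref{main} follows on dividing by $\pi r^2$.

\begin{Rem}
Apart from classical facts, we quote two results, both about the single map $f_{c_0}$. One is transversality, due to Levin and Avila. The other is the theorem of Przytycki and Rohde that preimages of small discs shrink exponentially and that the Julia set has Minkowski dimension less than two. The proof in~\cite{ABC2} has the same inputs, except that zero area of the Julia set suffices there. No lemma of~\cite{ABC1,ABC2} is used.
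\end{Rem}

\bigskip

\noindent\emph{Ideas of the proof.} Let $\xi_n(c)=f_c^n(0)$. Every $\xi_n$ sends $\MM_d\cap \overline D(c_0,r)$ into one fixed set of area $O(r^\beta)$, where $\beta>0$. So there is no need to reach the large scale: it is enough that the image of the parameter disc grows to size $r^{\beta/4}$. This takes $O(\log(1/r))$ iterates. In that time the critical orbit of $f_{c_0}$ can come $r^{\beta/8}$-close to $0$ only a bounded number of times, since otherwise~\eqref{ce} would fail. We let the whole disc pass through these returns, however deep they are. Distortion is then unbounded, but a cruder quantity stays bounded: the factor by which the image grows when the radius of the disc is doubled. Such a bound is all that is needed to pull back sets of small area.

Several ingredients have earlier sources. Studying $\MM_d$ through rescalings of $\xi_n$ goes back to Tan Lei~\cite{Tan} and Rivera-Letelier~\cite{RL}; see~\cite{AGMV,JX} for Collet--Eckmann maps satisfying further hypotheses. Counting close returns in order to bound the degree, rather than the distortion, is the method of Przytycki and Rohde~\cite{PR} in the dynamical plane. Lemma~\ref{returns} is an easy case of the Denker--Przytycki--Urba\'nski estimate~\cite{DPU} that they use. Lemma~\ref{thin} quantifies the observation with which~\cite{ABC2} concludes. Doubling inequalities and their consequences, such as Lemma~\ref{pullback}, are standard in function theory; see for instance~\cite{RY}. What we add is the doubling estimate for $\xi_n$ at every small radius (Lemma~\ref{doubling}), obtained by stopping at an intermediate scale.

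\section{Preliminaries}

For background we refer to~\cite{Mi}. Distances are Euclidean, $\D=D(0,1)$, and $\KK(f_c)$ is the filled Julia set of $f_c$. The letter $C$ denotes positive constants which may change from line to line but do not depend on $r$ or $n$.

Theorem~\ref{rate} is trivial if $c_0$ lies outside the closed set $\MM_d$. We therefore fix $c_0\in\MM_d$ satisfying~\eqref{ce}, and write
\[
f=f_{c_0},\qquad \JJ=\JJ(f),\qquad \xi_n(c)=f_c^n(0),\qquad z_n=\xi_n(c_0).
\]
As $c_0\in\MM_d$, we have $|z_n|\leq 2$ for all $n$. In particular $|c_0|\leq 2$.

\subsection{Recurrence}

The only information we need about returns to the critical point is a bound on their number.

\begin{Lem}[Number of deep returns]\label{returns}
There is $A>0$ such that, for all $n\geq1$ and $0<\delta<1$,
\[
\#\{1\leq j\leq n:\ |z_j|<\delta\}\leq \frac{An}{\log(1/\delta)} .
\]
\end{Lem}

\begin{proof}
Let $k$ be the number on the left, and let $\Lambda=d2^{d-1}$. In the product $|Df^n(c_0)|=\prod_{j=1}^n d|z_j|^{d-1}$ all factors are at most $\Lambda$, and $k$ of them are at most $\Lambda\delta$. Hence $C_0\leq\Lambda^n\delta^k$ by~\eqref{ce}, and we may take $A=\log\Lambda+|\log C_0|$.
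\end{proof}

\subsection{Filled Julia sets of nearby maps}

By~\eqref{ce} and Cauchy's estimate, $c_0$ is not an interior point of $\KK(f)$. Thus $0\in\JJ$, and $f$ has no attracting or parabolic cycle in $\C$. Przytycki and Rohde proved the following for every Collet--Eckmann rational map that has no parabolic cycle and whose Julia set is not the sphere. (For polynomials see also~\cite{GS}.) We state it for $f$, with $\NN(\vep)=\{z:\dist(z,\JJ)<\vep\}$.

\begin{Thm}[{\cite[Corollary 1.2 and Proposition 3.1]{PR}}]\label{PR}\leavevmode
\begin{enumerate}
\item[(a)] The upper Minkowski dimension of $\JJ$ is less than $2$. Equivalently, there is $\sigma>0$ with $m(\NN(\vep))\leq C\vep^\sigma$ for $0<\vep\leq 1$.
\item[(b)] There are $\rho>0$ and $\lambda>1$ such that, for $w\in\JJ$ and $n\geq1$, all components of $f^{-n}(D(w,\rho))$ have diameter less than $C\lambda^{-n}$.
\end{enumerate}
\end{Thm}

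Each component in (b) contains a preimage of $w$, which is a point of $\JJ$. Therefore
\begin{equation}\label{shrink}
f^{-n}(\NN(\rho))\subset \NN(C\lambda^{-n}).
\end{equation}
This excludes Siegel discs, because a Siegel disc would contain a recurrent point of $\NN(\rho)\setminus\JJ$. By Sullivan's theorem and the classification of periodic Fatou components, $\KK(f)=\JJ$.

\begin{Lem}\label{thin}
There is $\beta>0$ such that, for all small $r>0$, the sets $\KK(f_c)$ with $|c-c_0|\leq r$ all lie in one compact set $X_r$ with $m(X_r)\leq Cr^\beta$.
\end{Lem}

\begin{proof}
The compact sets $V_n=f^{-n}(\overline D(0,4))$ decrease to $\KK(f)=\JJ$, so $V_\ell\subset\NN(\rho)$ for some $\ell$. Since $V_n=f^{-(n-\ell)}(V_\ell)$, the inclusion~\eqref{shrink} and Theorem~\ref{PR}(a) give $m(V_n)\leq C\lambda^{-\sigma n}$ for large $n$.

Put $L=d4^{d-1}$, and let $n$ be the largest integer with $rL^n\leq1$. Let $|c-c_0|\leq r\leq1$ and $w\in\KK(f_c)$. As $|c|\leq3$, the $f_c$-orbit of $w$ stays in $\overline D(0,3)$. Since $|f'|\leq L$ on $\overline D(0,4)$, the numbers $e_j=|f^j(w)-f_c^j(w)|$ satisfy $e_{j+1}\leq Le_j+r$ whenever $e_j\leq1$. Starting from $e_0=0$, induction gives
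\[
e_j\leq r(1+L+\dots+L^{j-1})\leq rL^j\leq 1\qquad(1\leq j\leq n).
\]
Hence $w\in V_n$. The lemma holds with $X_r=V_n$ and $\beta=\sigma\log\lambda/\log L$.
\end{proof}

\subsection{Transversality}

The next result is due to Levin~\cite{Le1} and Avila~\cite{Av}. A proof for all degrees is also given in~\cite[Section 2]{Le2}.

\begin{Thm}\label{transv}
If $c_0\in\MM_d$ is Collet--Eckmann, then $\xi_n'(c_0)/Df^{n-1}(c_0)$ converges to a finite non-zero limit as $n\to\infty$.
\end{Thm}

Combining this with~\eqref{ce}, we fix $\gamma\in(0,\gamma_0)$ and $n_0\geq1$ such that
\begin{equation}\label{growth}
|\xi_n'(c_0)|\geq e^{\gamma n}\geq4\qquad(n\geq n_0).
\end{equation}

\section{One step and main doubling}

In this section we measure how the critical orbit moves with the parameter. The polynomials
\[
u_n(t)=\xi_n(c_0+t)-z_n\qquad(n\geq1)
\]
vanish at $t=0$ and satisfy
\begin{equation}\label{rec}
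u_{n+1}(t)=(z_n+u_n(t))^d-z_n^d+t .
\end{equation}

\begin{Def}
For a non-zero polynomial $u$ put $\|u\|_r=\max_{|t|\leq r}|u(t)|$. The \emph{doubling index} of $u$ at radius $r$ is
\[
I_r(u)=\log\frac{\|u\|_{2r}}{\|u\|_r}\geq0 .
\]
\end{Def}

\subsection{One step of the iteration}

We first check what the operations in~\eqref{rec} do to the index. Part (i) below holds no matter how close $z$ is to the critical point.

\begin{Lem}\label{step}
Let $u$ be a non-zero polynomial with $u(0)=0$, let $z\in\C$, and put $v=(z+u)^d-z^d$ and $w(t)=v(t)+t$.
\begin{enumerate}
\item[(i)] We always have $I_r(v)\leq d\,I_r(u)+d\log(4d+1)$.
\item[(ii)] If $\|u\|_{2r}\leq\vep|z|$ with $0<\vep\leq2^{-d}$, then $I_r(v)\leq I_r(u)+2^{d+1}\vep$.
\item[(iii)] If $r\leq\vep\|w\|_r$ with $0<\vep\leq1/4$, then $I_r(w)\leq I_r(v)+6\vep$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Write $a=\|u\|_r$ and $b=\|u\|_{2r}$. We have
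\[
v=\prod_{\omega^d=1}\bigl(u-(\omega-1)z\bigr).
\]
With $s_\omega=|\omega-1||z|$, this gives
\[
\|v\|_{2r}\leq\prod_\omega(b+s_\omega)\leq(b/a)^d\prod_\omega(a+s_\omega).
\]
The closed interval $[0,a]$ cannot be covered by $d$ open intervals of length $a/d$. So there is $s\in[0,a]$ with $|s-s_\omega|\geq a/(2d)$ for every $\omega$, and then
\[
a+s_\omega\leq 2a+|s-s_\omega|\leq(4d+1)|s-s_\omega|.
\]
Since $u(0)=0$, the function $|u|$ takes the value $s$ somewhere in $\overline D(0,r)$. Evaluating $v$ there, we obtain
\[
\|v\|_r\geq\prod_\omega|s-s_\omega|\geq(4d+1)^{-d}\prod_\omega(a+s_\omega).
\]
Dividing the upper bound for $\|v\|_{2r}$ by this lower bound proves (i).

(ii) Put $x=2^{d-1}\vep\leq1/2$. On $\overline D(0,2r)$ the binomial formula gives
\[
|v-dz^{d-1}u|\leq2^d\vep|z|^{d-1}|u|\leq x\,|dz^{d-1}u|.
\]
Hence $I_r(v)-I_r(u)\leq\log\frac{1+x}{1-x}\leq4x$.

(iii) We have $\|v\|_r\leq\|w\|_r+r\leq(1+\vep)\|w\|_r$ and $\|v\|_{2r}\geq\|w\|_{2r}-2r\geq(1-2\vep)\|w\|_{2r}$. Hence $I_r(w)-I_r(v)\leq\log\frac{1+\vep}{1-2\vep}\leq6\vep$.
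\end{proof}

\subsection{Main Doubling Lemma}

The index remains bounded until the image of the parameter disc has size $r^\kappa$, for any fixed $\kappa>0$.

\begin{Lem}[Main doubling lemma]\label{doubling}
For every $\kappa>0$ there is $Q>1$ with the following property. For each sufficiently small $r>0$ there is a time $N$ such that
\[
r^\kappa\leq\|u_N\|_{2r}\leq Q\|u_N\|_r .
\]
\end{Lem}

\begin{proof}
Cauchy's estimate and~\eqref{growth} give
\begin{equation}\label{cauchy}
\|u_n\|_r\geq r|\xi_n'(c_0)|\geq re^{\gamma n}\qquad(n\geq n_0).
\end{equation}
So there is a first time $N\geq n_0$ with $\|u_N\|_{2r}\geq r^\kappa$, and for small $r$ it satisfies
\[
N-1\leq\gamma^{-1}\log(1/r).
\]
It remains to bound $I_r(u_N)$ independently of $r$.

Put $\delta=r^{\kappa/2}$, and take $r$ so small that $\delta\leq2^{-d}$. Call a time $n$ with $n_0\leq n<N$ \emph{deep} if $|z_n|<\delta$. By Lemma~\ref{returns}, the number of deep times is at most
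\[
\frac{A\gamma^{-1}\log(1/r)}{(\kappa/2)\log(1/r)}=\frac{2A}{\gamma\kappa}=:k,
\]
which does not depend on $r$.

For $n_0\leq n<N$ we apply Lemma~\ref{step} with $u=u_n$ and $z=z_n$, so that $w=u_{n+1}$ by~\eqref{rec}. By~\eqref{cauchy} and~\eqref{growth}, part (iii) applies with $\vep=e^{-\gamma n}$. If $n$ is not deep, then $\|u_n\|_{2r}<\delta^2\leq\delta|z_n|$, and part (ii) applies with $\vep=\delta$. If $n$ is deep we use part (i). Thus
\[
I_r(u_{n+1})\leq
\begin{cases}
I_r(u_n)+2^{d+1}\delta+6e^{-\gamma n}&\text{if $n$ is not deep},\\[2pt]
d\,I_r(u_n)+d\log(4d+1)+6e^{-\gamma n}&\text{if $n$ is deep}.
\end{cases}
\]
The factor $d$ occurs at most $k$ times, so
\[
I_r(u_N)\leq d^k\Bigl(I_r(u_{n_0})+kd\log(4d+1)+2^{d+1}N\delta+6\sum_{n\geq n_0}e^{-\gamma n}\Bigr).
\]
As $r\to0$ we have $N\delta\to0$. Also $I_r(u_{n_0})\to\log2$, because $u_{n_0}$ is a fixed polynomial with a simple zero at $0$. The right-hand side is therefore bounded.
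\end{proof}

\section{Escaping parameters}

To return from the dynamical plane to the parameter plane we use a standard estimate of Cartan--Remez type. We include a proof.

\begin{Lem}\label{pullback}
For every $Q>1$ there are $C>0$ and $\theta>0$ such that the following holds. Let $g$ be holomorphic in $D(0,2)$ with $|g|\leq1$, $g(0)=0$ and $\max_{\overline\D}|g|\geq1/Q$. Then
\[
m(E)\leq C\,m(g(E))^\theta\qquad\text{for every compact }E\subset\overline\D .
\]
\end{Lem}

\begin{proof}
We claim that there is an integer $k=k(Q)\geq 1$ such that every such $g$ has two properties:
\begin{enumerate}
\item[(a)] $g$ takes no value more than $k$ times in $\overline\D$;
\item[(b)] $|g'|\geq|P|/k$ on $\overline\D$ for some monic polynomial $P$ of degree at most $k$.
\end{enumerate}
If not, choose for each $k$ a function $g_k$ violating (a) or (b). By Montel's theorem we may pass to a subsequence converging locally uniformly to some $g_\infty$, which is non-constant by the normalisation.

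Suppose that $g_k$ takes a value $w_k$ more than $k$ times in $\overline\D$, for infinitely many $k$. We may assume that $w_k\to w$. Then $g_k-w_k\to g_\infty-w\not\equiv0$, which contradicts Hurwitz's theorem. So (a) holds for large $k$.

Next choose $R\in(1,2)$ such that $g_\infty'\neq0$ on the circle $|\zeta|=R$. Let $P_k$ be the monic polynomial whose zeros, with multiplicity, are those of $g_k'$ in $D(0,R)$. For large $k$ its degree is a constant $p$, again by Hurwitz's theorem. The minimum principle gives $|g_k'/P_k|\geq4^{-p}\min_{|\zeta|=R}|g_k'|$ on $\overline\D$, and the right-hand side has a positive limit. So (b) also holds for large $k$. This contradiction proves the claim.

Let $0<\vep\leq1$. By (b), we have $|g'|\geq\vep^k/k$ on $\overline\D$ outside at most $k$ discs of radius $\vep$. By (a) and the change of variables formula, $\int_E|g'|^2\,dm\leq k\,m(g(E))$. Therefore
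\[
m(E)\leq k\pi\vep^2+k^3\vep^{-2k}m(g(E)).
\]
If $m(g(E))=0$, let $\vep\to0$. Otherwise choose $\vep\leq 1$ with $\pi\vep^{2k+2}=m(g(E))$. The lemma follows with $\theta=1/(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
Take $\beta$ from Lemma~\ref{thin}, and apply Lemma~\ref{doubling} with $\kappa=\beta/4$. For small $r$, and the corresponding time $N$, the function
\[
g(\zeta)=\frac{u_N(r\zeta)}{\|u_N\|_{2r}}=\frac{\xi_N(c_0+r\zeta)-z_N}{\|u_N\|_{2r}}
\]
satisfies the hypotheses of Lemma~\ref{pullback}, with $Q$ independent of $r$. Put
\[
E=\{\zeta\in\overline\D:\ c_0+r\zeta\in\MM_d\}.
\]
If $c\in\MM_d$ and $|c-c_0|\leq r$, then $\xi_N(c)\in\KK(f_c)\subset X_r$. Hence
\[
m(g(E))\leq\frac{m(X_r)}{\|u_N\|_{2r}^2}\leq Cr^{\beta-2\kappa}=Cr^{\beta/2}.
\]
Lemma~\ref{pullback} now gives
\[
m\bigl(\MM_d\cap\overline D(c_0,r)\bigr)=r^2m(E)\leq Cr^{2+\theta\beta/2}.
\]
This proves Theorem~\ref{rate} with $\eta=\theta\beta/2$, and with it Theorem~\ref{main}.
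\end{proof}

\begin{Rem}
The constant $Q$ in Lemma~\ref{doubling} may grow as $\kappa\to0$, so the lemma says nothing about reaching a fixed scale. This is why we need the power bound of Lemma~\ref{thin}, and not only that $\JJ$ has zero area. The recurrence rate of the critical point, on the other hand, plays no role: Lemma~\ref{step}(i) charges the same amount for a deep return whatever its depth.
\end{Rem}

\end{document}
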